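\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\RCF}{\mathrm{RCF}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\sequence}[2]{\left\langle #1\mid #2\right\rangle}
\newcommand{\set}[2]{\left\{ #1\mid #2\right\}}

\begin{document}

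\title{Few indiscernibles in a dependent theory: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kaplan and Shelah that in some
countable dependent theory there are sets of every size below the first
inaccessible cardinal with no infinite indiscernible sequence. The theory is
that of the real field together with the set of real sequences, and the proof
rests on one computation with power series. Then we show that the same
computation gives their later, optimal result on Erd\H{o}s cardinals, and that
this result already holds for $\omega$-tuples in RCF.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about large sets without indiscernible sequences in dependent
theories. We start with the definition.

\begin{defn}
A complete theory is \emph{dependent} (NIP) if for every formula
$\varphi(x,y)$, no model has an infinite set $A$ of tuples all of whose subsets
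have the form $\set{a\in A}{\varphi(a,b)}$.
\end{defn}

\subsection{Existence of indiscernibles}

The following notation goes back to Grossberg and Shelah \cite[p.~208]{Sh86}.
We use it in the form given in \cite{KS1}.

\begin{defn}
Let $T$ be a complete theory with monster model $\C$, and let
$1\leq n\leq\omega$. Write $\kappa\to(\delta)_{T,n}$ if each subset of $\C^{n}$
of cardinality $\kappa$ contains a non-constant indiscernible sequence indexed
by the ordinal $\delta$.
\end{defn}

\begin{conjecture}\label{conj}
\cite[p.~209, Conjecture 3.3]{Sh86} Given a dependent theory $T$ and a cardinal
$\mu$, all sufficiently large $\kappa$ satisfy $\kappa\to(\mu)_{T,1}$.
\end{conjecture}

Shelah proved this for stable theories \cite{Sh90} and for strongly dependent
theories \cite{Sh14}. For recent positive results under other hypotheses, see
\cite{Han,Wat}. Kaplan and Shelah showed that Conjecture \ref{conj} fails if
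there are no inaccessible cardinals. Our aim is a simpler proof of their
theorem:

\begin{thm}\label{thm:main}
\cite[Section 2]{KS1} Some countable complete dependent theory $T$ has the
following property. If $\mu\leq\kappa$ are infinite cardinals and no
inaccessible cardinal lies in $[\mu,\kappa]$, then $\kappa\not\to(\mu)_{T,n}$
for all $n\geq1$. In particular, $\kappa\not\to(\omega)_{T,n}$ for all $\kappa$
below the first inaccessible.
\end{thm}

The whole proof is in Section \ref{sec:few}. It also covers the companion
theorem of \cite{KS1}, which has the same conclusion for $\omega$-tuples in RCF.

In \cite{KS2}, by a much longer argument and with a more complicated theory,
Kaplan and Shelah reached the optimal bound. Recall that
$\kappa\to(\delta)_{\theta}^{<\omega}$ says that for each
$c:[\kappa]^{<\omega}\to\theta$ there is $H\subseteq\kappa$ of order type
$\delta$ with $c$ constant on $[H]^{n}$ for each $n$. In Section
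\ref{sec:erdos} we recover their result without changing our theory $T$:

\begin{thm}\label{thm:erdos}
For a cardinal $\kappa$ and a limit ordinal $\delta\geq\omega$, the following
are equivalent:
\[
(1)\ \ \kappa\to(\delta)_{T,1};\qquad
(2)\ \ \kappa\to(\delta)_{\RCF,\omega};\qquad
(3)\ \ \kappa\to(\delta)_{\omega}^{<\omega}.
\]
\end{thm}

The implication from (2) to (3) appears to be new.

\subsection{The idea of the construction}

The theory in \cite{KS1} describes an infinite system of trees linked by
functions. It is obtained as a union of model completions, and its dependence is
proved by counting types. We avoid all of this by giving each $\omega$-tuple of
reals a name. A formula sees only finitely many coordinates of a name, so
dependence is inherited from the real field.

What remains is a problem about $\omega$-tuples in RCF, where the only real step
is from $\lambda$ to $2^{\lambda}$. Given tuples $a(\xi)$ for $\xi<\lambda$, we
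attach a point to each subset of $\lambda$, so that the slope between two points
is infinitely close to $a(\xi)$, where $\xi$ is the first place at which the two
sets differ. We also give every point one extra coordinate $t$, an infinitesimal
larger than all the errors. Replacing ``$>0$'' by ``$>t$'' then recovers the
type of the $a(\xi)$'s exactly, equations included. So the induction can be run
on ordinary indiscernibility.

\subsubsection*{Notes}

The closest earlier argument is the one for RCF in \cite[Section 2.4]{KS1}. The
induction through sums and powers and the use of slopes are taken from there.
That argument deals with the errors through a stronger partition relation for
tuples of intervals, and it needs auxiliary intervals coding an order and a case
analysis of meets. Here these are replaced by the coordinate $t$ and by the
remark that one point cannot separate three sets pairwise. Passing to first
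differences is the stepping-up method of Erd\H{o}s and Hajnal. Finite
semialgebraic versions of it appear in \cite{CFPSS,EMRS}, and our series
$u_{X},v_{X}$ are the transfinite form of the sums in \cite[Section 2]{EMRS}. In
Section \ref{sec:erdos} we minimize the first term of an indiscernible sequence,
a device familiar from Silver's work on Erd\H{o}s cardinals (see
\cite[\S\S7, 9]{Kan}).

\subsection{Notation}

``Inaccessible'' means uncountable, regular and strong limit. Types and
indiscernibility are over $\emptyset$. A countable concatenation of
$\omega$-tuples and elements is regarded as an $\omega$-tuple, by a fixed
re-indexing. For distinct subsets $X,Y$ of a well ordered set, $\Delta(X,Y)$ is
the least element of their symmetric difference. For an ordinal $i$ we write
$2i$ for the ordinal product $2\cdot i$. Thus if $\delta$ is a limit ordinal and
$i<j<\delta$, then $2i+1<2j<\delta$.

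\section{Few indiscernibles}\label{sec:few}

\subsection{Preliminaries}

We use two classical facts.

\begin{fact}\label{fac:rcf}
(See \cite[Section 3.3]{Mar} and \cite[Chapter 2]{Sim}.) The theory RCF of real
closed ordered fields is complete and eliminates quantifiers. Every structure
interpretable in the real field has a dependent theory.
\end{fact}

So the type of a tuple in RCF is determined by the set of polynomials over
$\mathbb{Z}$ which are positive at it. Also, if $K$ is a small subfield of a
monster model of RCF, then every small ordered field extending $K$ embeds in the
monster over $K$.

\begin{fact}\label{fac:hahn}
(Hahn; see \cite{Neu}.) Let $K$ be an ordered field and $\Gamma$ an ordered
abelian group. The formal series $\sum_{\gamma\in\Gamma}k_{\gamma}t^{\gamma}$
with coefficients in $K$ and well ordered support form an ordered field
$K((t^{\Gamma}))$. The sign of a nonzero series is the sign of its term of least
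exponent.
\end{fact}

\subsection{The example}

Let $M$ be the structure on the disjoint union $\R\sqcup\R^{\omega}$ with the
following relations:
\begin{itemize}
\item a predicate for $\R$, its order, and the graphs of its addition and
multiplication;
\item for each $m<\omega$, the graph of the coordinate map
$\pi_{m}:\R^{\omega}\to\R$.
\end{itemize}
Let $T=\operatorname{Th}(M)$, a countable complete theory. Let $\C$ be its
monster model and $\RR$ the field in $\C$. Then $\RR$ is a monster model of RCF.
Types of tuples from $\RR$ are always meant in the sense of RCF.

\begin{claim}\label{cla:dep}
The theory $T$ is dependent.
\end{claim}

\begin{proof}
A given formula belongs to the reduct of $M$ which keeps, of the coordinate
maps, only $\pi_{0},\ldots,\pi_{m-1}$ for some $m$. A bijection
$\R^{\omega\setminus m}\to\R$ induces an isomorphism of this reduct with
$\R\sqcup\R^{m+1}$, equipped with the ordered field $\R$ and the first $m$
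coordinate maps. The latter structure is interpretable in the real field.
\end{proof}

\begin{claim}\label{cla:names}
If $\kappa\to(\delta)_{T,n}$ for some $n\geq1$, then
$\kappa\to(\delta)_{\RCF,\omega}$.
\end{claim}

\begin{proof}
For $a\in\RR^{\omega}$ the conditions $\pi_{m}(x)=a_{m}$ ($m<\omega$) are
finitely satisfiable, so some $\hat{a}\in\C$ realizes them. Given
$A\subseteq\RR^{\omega}$ of size $\kappa$, the $n$-tuples
$(\hat{a},\ldots,\hat{a})$ with $a\in A$ form a set of size $\kappa$. Applying
the maps $\pi_{m}$ to a non-constant indiscernible sequence in this set gives
one in $A$.
\end{proof}

\subsection{Sets of $\omega$-tuples in RCF}

Theorem \ref{thm:main} will follow from:

\begin{prop}\label{prop:inacc}
Let $\mu$ be an infinite cardinal. If $\kappa$ is the least cardinal with
$\kappa\to(\mu)_{\RCF,\omega}$, then $\kappa\geq\mu$ and $\kappa$ is
inaccessible.
\end{prop}

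The step from a set to its power set is the next lemma.

\begin{lem}\label{lem:step}
For every well ordered set $W$ and injective map $a:W\to\RR^{\omega}$ there is
an injective map $b:\Pow(W)\to\RR^{\omega}$ such that:
\begin{enumerate}
\item For $k<\omega$ and subsets $X_{j}\neq Y_{j}$ of $W$ $(j<k)$, the type of
$\sequence{b(X_{j}),b(Y_{j})}{j<k}$ determines the type of
$\sequence{a(\Delta(X_{j},Y_{j}))}{j<k}$.
\item If $\delta\geq\omega$ is a limit ordinal and
$\sequence{b(X_{i})}{i<\delta}$ is a non-constant indiscernible sequence, then
so is $\sequence{a(\Delta(X_{2i},X_{2i+1}))}{i<\delta}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K$ be the field generated by the coordinates of all the $a(\xi)$. By
compactness there is an ordered abelian group $\Gamma\supseteq\mathbb{Z}$ with
elements $\gamma_{\xi}$ ($\xi\in W$) such that
$\gamma_{\xi}+2\leq\gamma_{\eta}$ whenever $\xi<\eta$. Embed $K((t^{\Gamma}))$
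in $\RR$ over $K$. For $X\subseteq W$ let
\[
u_{X}=\sum_{\xi\in X}t^{\gamma_{\xi}},\qquad
v_{X}=\sum_{\xi\in X}a(\xi)\,t^{\gamma_{\xi}},\qquad
b(X)=(t,u_{X},v_{X}),
\]
where $t=t^{1}$ and the $\omega$-tuple $v_{X}$ is computed coordinatewise. Since
$u_{X}$ determines $X$, the map $b$ is injective.

(1) Write $O(t^{2})$ for any series, or tuple of series, in which all exponents
are at least $2$. If $X\neq Y$ and $\xi=\Delta(X,Y)$, then the terms before
$\xi$ cancel, and
\[
q(X,Y):=\frac{v_{X}-v_{Y}}{u_{X}-u_{Y}}
=\frac{a(\xi)+O(t^{2})}{1+O(t^{2})}=a(\xi)+O(t^{2}).
\]
Put $\bar{a}=\sequence{a(\Delta(X_{j},Y_{j}))}{j<k}$ and
$\bar{q}=\sequence{q(X_{j},Y_{j})}{j<k}$. For a polynomial $P$ over $\mathbb{Z}$
we have $P(\bar{q})=P(\bar{a})+O(t^{2})$, with $P(\bar{a})\in K$. So the first
term of the series $P(\bar{q})-t$ is $P(\bar{a})$ if this is nonzero, and is
$-t$ otherwise. Hence
\[
P(\bar{a})>0\iff P(\bar{q})>t.
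\]
The right hand side is a formula in $\sequence{b(X_{j}),b(Y_{j})}{j<k}$ which
has no parameters and depends only on $P$. Now (1) follows by quantifier
elimination.

(2) The sets $X_{i}$ are pairwise distinct, so the new sequence is defined, and
it is indiscernible by (1). Suppose that it is constant, so that
$a(\Delta(X_{0},X_{1}))=a(\Delta(X_{2},X_{3}))$. By (1) and the injectivity of
$a$, we get $\Delta(X_{i},X_{j})=\Delta(X_{3},X_{4})$ for all $i<j<3$. This is
impossible, because two of the sets $X_{0},X_{1},X_{2}$ agree at the point
$\Delta(X_{3},X_{4})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inacc}]
Call a subset of $\RR^{\omega}$ \emph{bad} if all indiscernible sequences of
length $\mu$ in it are constant. By the choice of $\kappa$, there are bad sets
of all sizes below $\kappa$, and every bad set has size below $\kappa$. The
terms of a non-constant indiscernible sequence are pairwise distinct, so
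$\kappa\geq\mu$.

\emph{$\kappa$ is uncountable.} The tuples $(m,m,\ldots)$ for $m<\omega$ have
distinct types, so they form a bad set.

\emph{$\kappa$ is regular.} Let $\sigma<\kappa$ and $\lambda_{\xi}<\kappa$ for
$\xi<\sigma$. Take a bad set $\set{a(\xi)}{\xi<\sigma}$, listed without
repetitions, and bad sets $B_{\xi}$ of size $\lambda_{\xi}$. Then
$\set{(a(\xi),d)}{\xi<\sigma,\ d\in B_{\xi}}$ is bad. Indeed, along an
indiscernible sequence of length $\mu$ the first component is constant, so the
second stays in one $B_{\xi}$ and is constant too. Thus
$\sum_{\xi<\sigma}\lambda_{\xi}<\kappa$.

\emph{$\kappa$ is a strong limit.} Let $\lambda<\kappa$, and let
$a:\lambda\to\RR^{\omega}$ be injective with bad image. By Lemma
\ref{lem:step}(2), the image of the corresponding map $b$ is bad. Thus
$2^{\lambda}<\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Claim \ref{cla:dep}, $T$ is dependent. If $\kappa\to(\mu)_{T,n}$, then
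$\kappa\to(\mu)_{\RCF,\omega}$ by Claim \ref{cla:names}. By Proposition
\ref{prop:inacc}, the least cardinal with the latter property is an inaccessible
in $[\mu,\kappa]$.
\end{proof}

\section{Beyond the first inaccessible}\label{sec:erdos}

This section proves Theorem \ref{thm:erdos}, and is not needed for Theorem
\ref{thm:main}. Claim \ref{cla:names} gives (1)$\Rightarrow$(2). The implication
(3)$\Rightarrow$(1) holds for every countable theory
\cite[Proposition 1.5]{KS2}. So assume (2), and fix
$c:[\kappa]^{<\omega}\to\omega$. We shall find a homogeneous set of order type
$\delta$.

\subsection{Coding the coloring}

For nonempty finite $s\subseteq\kappa$, define by recursion on $\min s$ the
triple
\[
e(s)=\bigl(\min s,\ c(s),\ \set{e(\{\xi\}\cup s)}{\xi<\min s}\bigr).
\]
Let $W$ be the set of these triples, so $|W|=\kappa$. Write $x\in W$ as
$(\rk(x),\col(x),A(x))$, and call the first two entries its \emph{rank} and
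\emph{color}. The set $A(x)\subseteq W$ consists of one element of each rank
below $\rk(x)$. In particular $\col(x)$ and $A(x)$ determine $x$. Well order $W$
so that elements of smaller rank come first, and put
\[
g(x)=e(\{\rk(x)\}),\qquad x*y=\Delta(A(x),A(y))\quad\text{when }A(x)\neq A(y).
\]
Note that $g(x)=g(y)$ if and only if $\rk(x)=\rk(y)$.

\begin{obs}\label{obs:rank}
If $\rk(x*y)\geq\rk(x)$, then $A(x)\subsetneq A(y)$, $\rk(x)<\rk(y)$, and $x*y$
is the element of $A(y)$ of rank $\rk(x)$.
\end{obs}

\begin{proof}
The distinct sets $A(x)$ and $A(y)$ have the same elements of rank below
$\rk(x)$, and $A(x)$ has no other elements.
\end{proof}

Choose an injective $a_{0}:W\to\RR^{\omega}$ such that the first coordinate of
$a_{0}(x)$ is the natural number $\col(x)$. Given $a_{n}$, let $b_{n}$ be the map
provided by Lemma \ref{lem:step}, and let
\[
a_{n+1}(x)=\bigl(a_{n}(x),\ b_{n}(\emptyset),\ b_{n}(\{x\}),\
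b_{n}(\{g(x)\}),\ b_{n}(A(x))\bigr).
\]
Finally let $a(x)=\sequence{a_{n}(x)}{n<\omega}$. By the \emph{type} of a tuple
from $W$ we mean the type of its image under the injective map $a$, and likewise
for indiscernibility.

\begin{claim}\label{cla:closed}
The type of a finite tuple $\bar{x}$ from $W$ determines the type of
$(\bar{x},g(x_{i}))$ and, when $x_{i}*x_{j}$ is defined, the type of
$(\bar{x},x_{i}*x_{j})$.
\end{claim}

\begin{proof}
Let $\bar{y}$ be the longer tuple. Since $z=\Delta(\{z\},\emptyset)$, every
entry of $\bar{y}$ has the form $\Delta(X,Y)$, where $b_{n}(X)$ and $b_{n}(Y)$
occupy fixed places in $a_{n+1}(\bar{x})$. By Lemma \ref{lem:step}(1), the type
of $a_{n+1}(\bar{x})$ determines that of $a_{n}(\bar{y})$. This suffices, since
any finitely many coordinates of $a$ occur together in some $a_{n}$.
\end{proof}

\subsection{Finding the homogeneous set}

By (2), $W$ contains a non-constant indiscernible sequence
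$\sequence{x_{i}}{i<\delta}$. Call such a sequence \emph{minimal} if
$\rk(x_{0})$ is as small as possible. Distinct natural numbers have distinct
types, so the color is constant along any indiscernible sequence.

\begin{claim}\label{cla:derive}
Let $\sequence{x_{i}}{i<\delta}$ be minimal. Then its ranks are strictly
increasing, and there is a minimal sequence $\sequence{x_{i}'}{i<\delta}$ such
that $\rk(x_{i}')=\rk(x_{i})$ and $x_{i}'\in A(x_{j})$ for all $i<j<\delta$.
\end{claim}

\begin{proof}
The $x_{i}$ are distinct and have the same color, so the sets $A(x_{i})$ are
distinct. The sequence $\sequence{x_{2i}*x_{2i+1}}{i<\delta}$ is indiscernible
by Claim \ref{cla:closed}. It is non-constant by Lemma \ref{lem:step}(2),
applied to $\sequence{b_{0}(A(x_{i}))}{i<\delta}$. So
$\rk(x_{0}*x_{1})\geq\rk(x_{0})$ by minimality, and Observation \ref{obs:rank}
gives $g(x_{0}*x_{1})=g(x_{0})$. By Claim \ref{cla:closed},
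$g(x_{i}*x_{j})=g(x_{i})$ for all $i<j$.

Thus Observation \ref{obs:rank} applies to every such pair. The ranks increase,
the sets $A(x_{j})$ form a chain, and $x_{i}*x_{j}$ is the unique element of rank
$\rk(x_{i})$ in their union. This element does not depend on $j>i$; call it
$x_{i}'$. For $i_{0}<\cdots<i_{k}<j<\delta$ we have
\[
(x_{i_{0}}',\ldots,x_{i_{k}}')=(x_{i_{0}}*x_{j},\ldots,x_{i_{k}}*x_{j}).
\]
As $\delta$ is a limit, Claim \ref{cla:closed} shows that
$\sequence{x_{i}'}{i<\delta}$ is indiscernible. It has the same ranks as
$\sequence{x_{i}}{i<\delta}$, so it is non-constant and minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erdos}]
Take a minimal sequence, with ranks $\sequence{\alpha_{i}}{i<\delta}$. These are
strictly increasing. Applying $g$ preserves ranks and indiscernibility, so the
sequence $x_{i}^{0}=e(\{\alpha_{i}\})$ is also minimal. Obtain
$\sequence{x_{i}^{n+1}}{i<\delta}$ from $\sequence{x_{i}^{n}}{i<\delta}$ by Claim
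\ref{cla:derive}. Then
\[
x_{i_{0}}^{n}=e(\{\alpha_{i_{0}},\ldots,\alpha_{i_{n}}\})
\qquad\text{for all }i_{0}<\cdots<i_{n}<\delta.
\]
This follows by induction on $n$, since $x_{i_{0}}^{n+1}$ is the element of rank
$\alpha_{i_{0}}$ in
$A(x_{i_{1}}^{n})=A(e(\{\alpha_{i_{1}},\ldots,\alpha_{i_{n+1}}\}))$. Hence
$c(\{\alpha_{i_{0}},\ldots,\alpha_{i_{n}}\})=\col(x_{i_{0}}^{n})
=\col(x_{0}^{n})$, and $\set{\alpha_{i}}{i<\delta}$ is homogeneous for $c$.
\end{proof}

\subsubsection*{Further remarks}

\begin{rem}
The theorem of \cite{KS2} is stated for theories of size $\theta$ and colorings
with $\theta$ colors. To get it for any infinite $\theta$, add constants for
$\theta$ distinct elements of $\RR$ and use these elements as the colors. In the
proof of Lemma \ref{lem:step}, put them in $K$ and allow them in the
coefficients of $P$. Nothing else changes.
\end{rem}

\begin{rem}
In both theorems $T$ can be replaced by a familiar theory in a finite language,
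the model completion CODF of the theory of ordered differential fields
\cite{Sin}. It is dependent by \cite{MR}, so only Claim \ref{cla:names} has to
be checked. Given $A\subseteq K^{\omega}$ with $K$ a small subfield of $\RR$,
choose $t>0$ infinitesimal over $K$. Then choose elements $\varepsilon_{a,m}$
($a\in A$, $m<\omega$) which are infinitesimal and algebraically independent
over $K(t)$. Put $z_{a,0}=t+\varepsilon_{a,0}$ and
$z_{a,m+1}=a_{m}+\varepsilon_{a,m+1}$. The rule $Dz_{a,m}=z_{a,m+1}$ defines a
derivation on the ordered field generated by the $z_{a,m}$, and this ordered
differential field embeds in a model of CODF. A polynomial over $\mathbb{Z}$ is
positive at $(a^{0},\ldots,a^{k})\in A^{k+1}$ if and only if its value exceeds
$z_{a^{0},0}$ when each $a_{m}^{j}$ is replaced by $D^{m+1}z_{a^{j},0}$. So
$z_{a,0}$ can serve as $\hat{a}$.
\end{rem}

\end{document}
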